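\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Common Faces in Cube Tilings:\\ Keller's Problem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{tw}{\sc Theorem}[section]
\newtheorem{lemat}[tw]{\sc Lemma}
\newtheorem{wn}[tw]{\sc Corollary}

\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\def\ku{\mathbb{Q}}
\def\KK{\mathbb{K}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\begin{document}
\maketitle

\begin{abstract}
Let $K_d$ be the largest integer such that in every tiling of $\er^d$ by translates of the unit cube some two cubes share a face of dimension at least $K_d$. Keller's conjecture asserts that $K_d=d-1$. It is now known to hold exactly for $d\leq 7$. Lagarias and Shor asked for the value of $K_d$ in general and proved that $K_d\leq d-\frac13\sqrt d$. We prove that $K_d\geq d/2$ for every $d\geq 2$, with no assumption on the tiling. We also construct tilings which show that $K_d\leq d-d^{1-o(1)}$. Thus $K_d$ grows linearly, and $d-K_d=d^{1-o(1)}$. The proofs use no computer calculations.
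\end{abstract}

\section{Introduction}

Let $T\subset\er^d$. If the cubes $[0,1)^d+t$, $t\in T$, form a partition of $\er^d$, then the family $[0,1)^d+T$ is a {\it cube tiling}. By the faces of a cube we mean the faces of its closure. Two cubes of a tiling have a common face exactly when their translation vectors differ by an element of $\{-1,0,1\}^d$, and the dimension of their largest common face is the number of zeros in that element. If this dimension is $d-1$, the cubes are a {\it twin pair}.

Keller \cite{Ke} conjectured that no cube tiling is free of twin pairs, and Perron \cite{P} confirmed this for $d\leq 6$. Counterexamples were found by Lagarias and Shor \cite{LS1} for $d\geq 10$ and by Mackey \cite{M} for $d\geq 8$. Dimension seven was settled in stages. Debroni et al.\ \cite{De} treated the case $T\subset\frac12\zet^7$. Kisielewicz \cite{Kis}, and Kisielewicz and {\L}ysakowska \cite{KL}, treated the tilings with $r^+(T)\geq 5$. Here $r^+(T)$ is the largest number of residues modulo $1$ taken by a single coordinate of $t\in T$ among the cubes that meet one translate of $[0,1]^d$. The main theorem of \cite{Kis3} covers $r^+(T)=4$. Finally, Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} proved the conjecture for all cube tilings of $\er^7$ by means of a SAT solver.

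These theorems cannot be carried to higher dimensions as they stand, so the question is how large a common face can still be guaranteed. This problem was posed in \cite[Section 3]{LS1}: {\it determine the largest integer $K_d$ such that every cube tiling of $\er^d$ contains two cubes with a common face of dimension at least $K_d$.} The results above say that $K_d=d-1$ for $d\leq 7$ and $K_d\leq d-2$ for $d\geq 8$. Lagarias and Shor showed that $K_{10}\leq 7$ \cite{LS1} and that $K_d\leq d-\frac13\sqrt d$ \cite{LS2}. We know of no earlier lower bound for $K_d$ that tends to infinity. Our main result is the following

\begin{tw}\label{main}
For every $d\geq 2$, every cube tiling of $\er^d$ contains two cubes with a common face of dimension at least $d/2$. More precisely, $d-K_d$ does not exceed the largest odd integer which is at most $d/2$.
\end{tw}

In the opposite direction, we raise the exponent in the bound of \cite{LS2} from $\frac12$ to $1-o(1)$.

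\begin{tw}\label{upper}
Let $d\geq 2$ and $\lambda=\sqrt{2\log_2 d}$. Then
$$
K_d<d-\frac{d}{3(\lambda+1)2^{\lambda}}.
$$
Moreover, $K_d\leq d-k$ whenever $k$ is odd and $d\geq k(k+1)$.
\end{tw}

Together the two theorems give the order of $K_d$ and the exponent of $d-K_d$. They do not give the asymptotic value of $K_d/d$, and we leave open whether $d-K_d\geq cd$ for some $c>0$. In dimensions six and seven Theorem \ref{main} is weaker than the results of \cite{P} and \cite{BHMN}, which we neither use nor reprove. In the first two dimensions in which Keller's conjecture fails, it leaves two possible values.

\begin{wn}\label{small}
$K_8\in\{5,6\}$ and $K_9\in\{6,7\}$.
\end{wn}

We work with codes, in the terminology of \cite{Kis3,KP}. Let $S$ be a finite {\it alphabet} with a {\it complementation} $s\mapsto s'$, that is, an involution without fixed points. Write $[d]=\{1,\ldots,d\}$. Words $v,w\in S^d$ are {\it dichotomous} if $w_k=v_k'$ for some $k\in[d]$. A set of pairwise dichotomous words is a ({\it polybox}) {\it code}, and a code with $2^d$ words is a {\it partition code}.

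We call $v$ and $w$ {\it parallel} if $w_k\in\{v_k,v_k'\}$ for all $k\in[d]$. This is an equivalence relation, and its classes in a set of words will simply be called {\it classes}. A {\it parallel pair} consists of two distinct parallel words $v,w$, and its {\it distance} $\dist(v,w)$ is the number of positions in which they differ. Twin pairs are the parallel pairs at distance $1$. A partition code is {\it $2$-extremal} if each of its classes has exactly two words. Theorem \ref{main} follows from a statement about all the words of a code.

\begin{tw}\label{match}
Let $d\geq 2$. Every partition code $U\subseteq S^d$ can be split into $2^{d-1}$ parallel pairs, each at odd distance, whose average distance is less than $(d+1)/2$. If $U$ is $2$-extremal, then the average distance is at most $d/2$. For every $d\geq 2$ there is a $2$-extremal code for which it equals $d/2$.
\end{tw}

Thus, as a bound on the average, the constant $\frac12$ is the best possible.

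The closest earlier result is a qualitative one. Kisielewicz and Przes{\l}awski \cite[Theorem 10.6]{KP} proved that a code which covers a word not belonging to it contains a parallel pair at odd distance. To control the distance we represent a partition code by an orthogonal basis of product vectors in a tensor power of a plane. This link between cube tilings and product bases is known in quantum information theory (see \cite{DT} and, for the structure of such bases, \cite{CD,LSW}). We choose the basis generically and observe that it is also orthogonal for a hyperbolic bilinear form. The leading terms of an isotropic subspace then produce the matching. Passing to leading terms is the device behind Springer's theorem on quadratic forms over valued fields \cite[Chapter VI]{Lam}.

The proof of Theorem \ref{upper} rests on the block substitution of Lagarias and Shor \cite{LS1,LS2}. The codes of Subsections \ref{sscyc} and \ref{ssblock} are modelled on their building blocks, and we claim no novelty for them. The gain comes from arranging the substitution so that it preserves $2$-extremality and can be iterated.

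Section 2 contains the basic notions. In Section 3 we prove an inequality concerning two positions of a partition code, and in Section 4 we turn it into a fractional matching. Section 5 contains the constructions. The theorems are proved in Section 6, which ends with a new proof of Keller's conjecture for $d\leq 5$.

\section{Basic notions}

\subsection{Markings}\label{ssmark}

A {\it marking} of $S$ is a choice of one {\it marked} letter in every pair $\{s,s'\}$. Two dichotomous words cannot have the same set of marked positions. Hence, for a partition code $U\subseteq S^d$, the map
$$
v\mapsto\{k\in[d]\colon v_k\text{ is marked}\}
$$
is a bijection from $U$ onto the family of all subsets of $[d]$. In particular, in any given position exactly half of the words of $U$ have a marked letter.

Let $\sigma(v)=1$ if the number of marked letters in $v$ is even, and $\sigma(v)=-1$ otherwise. Each of the sets $U^{\pm}=\{v\in U\colon\sigma(v)=\pm1\}$ has $2^{d-1}$ elements. Parallel words have opposite signs if and only if their distance is odd. For $j\in[d]$ and $b\in S$ we put $U^{j,b}=\{v\in U\colon v_j=b\}$.

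\subsection{Cube tilings and partition codes}

We use Keller's condition (\cite{Ke}; for a proof see \cite[Theorem 1]{LP}): {\it if $[0,1)^d+T$ is a cube tiling and $t,u\in T$ are distinct, then $t_k-u_k$ is a non-zero integer for some $k\in[d]$.} The following translation is standard.

\begin{lemat}\label{geo}
For $\delta\in[d]$, we have $K_d\geq d-\delta$ if and only if every partition code with words of length $d$ contains a parallel pair at distance at most $\delta$.
\end{lemat}

\begin{proof}
Let $[0,1)^d+T$ be a cube tiling. Every cube contains exactly one point of $\zet^d$. So the set $U$ of those $t\in T$ whose cubes meet $\{0,1\}^d$ has $2^d$ elements, and $U\subset(-1,1]^d$. Declare two numbers in $(-1,1]$ complementary if they differ by $1$. By Keller's condition $U$ is a partition code. A parallel pair at distance $r$ in $U$ gives two cubes with a common face of dimension $d-r$.

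Conversely, let $U\subseteq S^d$ be a partition code. Choose $\theta\colon S\to[0,2)$ such that $|\theta(s)-\theta(s')|=1$ for all $s$, and $\theta(s)-\theta(l)\notin\zet$ for $l\notin\{s,s'\}$. Let
$$
T=\{(\theta(v_1),\ldots,\theta(v_d))\colon v\in U\}+2\zet^d .
$$
The cubes $[0,1)^d+t$, $t\in T$, are pairwise disjoint. The part of $[0,2)^d$ which they leave uncovered is a finite union of half-open boxes and has volume zero, so it is empty. If two cubes of this tiling have a largest common face of dimension $d-r$, then they come from a parallel pair at distance $r$.
\end{proof}

\subsection{A linear realization of a code}

Fix a marking. For $k\in[d]$ and every unmarked $s\in S$ choose a complex number $y_{k,s}$ of modulus $1$, so that all the chosen numbers are algebraically independent over $\ku$. This is possible because the unit circle is uncountable. We call these numbers the {\it variables}, and we put $y_{k,s'}=-y_{k,s}$.

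Let $\KK\subset\mathbb C$ be the field generated by the variables. It is a field of rational functions over $\ku$, and it is closed under complex conjugation. All vector spaces are over $\KK$, unless they are said to be real. Let $H=(\KK^2)^{\otimes d}$ and
$$
\varphi_k(s)=(1,y_{k,s})\in\KK^2,\qquad \hat v=\varphi_1(v_1)\otimes\cdots\otimes\varphi_d(v_d)\in H\quad(v\in S^d).
$$

We use two forms on $H$. The first is the standard Hermitian product $\langle\cdot,\cdot\rangle$, and the word {\it orthogonal} always refers to it. It is positive definite and takes values in $\KK$, so orthogonal complements and orthogonal projections exist over $\KK$. The number
$$
\langle\varphi_k(s),\varphi_k(l)\rangle=1+y_{k,s}/y_{k,l}
$$
equals $2$ for $l=s$, and it vanishes only for $l=s'$. Consequently, for a partition code $U$, the vectors $\hat v$, $v\in U$, form an orthogonal basis of $H$. We write $z=\sum_{v\in U}z_v\hat v$ for $z\in H$.

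The second form, $\beta$, is the $d$th tensor power of the symmetric bilinear form $p_1q_2+p_2q_1$ on $\KK^2$. For all words $v,w$ we have
\begin{equation}\label{beta}
\beta(\hat v,\hat w)=\prod_{k=1}^d(y_{k,v_k}+y_{k,w_k}),
\end{equation}
which is zero if and only if $v$ and $w$ are dichotomous. Therefore
\begin{equation}\label{diag}
\beta(z,\tilde z)=2^d\sum_{v\in U}y^vz_v\tilde z_v,\qquad\text{where}\quad y^v=\prod_{k=1}^dy_{k,v_k}.
\end{equation}
For $i\in[d]$ let $L_i\subset H$ be spanned by the product vectors whose $i$th factor is $(1,0)$. Then $\dim L_i=2^{d-1}$, and $\beta$ vanishes on $L_i\times L_i$.

\section{Distribution of words in two positions}

In this section and the next, $U\subseteq S^d$ is a partition code and $d\geq 2$.

Fix distinct $i,j\in[d]$. Writing the $i$th and the $j$th factor first, we identify $H$ with $\KK^2\otimes\KK^2\otimes H'$, where $H'=\KK$ if $d=2$. For $a,b\in S$ let $F_{ab}\subseteq H'$ be spanned by the vectors $\bigotimes_{k\neq i,j}\varphi_k(v_k)$, where $v\in U^{i,a}\cap U^{j,b}$. Let $P_{ab}$ be the orthogonal projection onto $F_{ab}$. The space $H$ is the orthogonal direct sum of the spaces $\varphi_i(a)\otimes\varphi_j(b)\otimes F_{ab}$. Hence $\sum_{a,b}\dim F_{ab}=2^d$, and for $p,q\in\KK^2$ and $x,z\in H'$ Parseval's identity reads
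\begin{equation}\label{pars}
\langle p,p\rangle\langle q,q\rangle\langle x,z\rangle=\frac14\sum_{c,e\in S}|\langle p,\varphi_i(c)\rangle|^2\,|\langle q,\varphi_j(e)\rangle|^2\,\langle P_{ce}x,P_{ce}z\rangle .
\end{equation}

Call $(c,e)$ a {\it neighbour} of $(a,b)$ if $(c,e)\neq(a,b)$, $c\neq a'$ and $e\neq b'$. This relation is symmetric.

\begin{lemat}\label{char}
A vector $h\in H'$ lies in $F_{ab}$ if and only if $h\perp F_{ce}$ for every neighbour $(c,e)$ of $(a,b)$.
\end{lemat}

\begin{proof}
Let $(c,e)$ be a neighbour of $(a,b)$. A word of $U^{i,a}\cap U^{j,b}$ and a word of $U^{i,c}\cap U^{j,e}$ have complementary letters in a position other than $i$ and $j$. So $F_{ab}\perp F_{ce}$.

For the converse apply (\ref{pars}) with $p=\varphi_i(a)$, $q=\varphi_j(b)$ and $x=z=h$. Only the term $(c,e)=(a,b)$ remains, and we get $\langle h,h\rangle=\langle P_{ab}h,P_{ab}h\rangle$. Thus $h\in F_{ab}$.
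\end{proof}

\begin{lemat}\label{key}
For all $a,b\in S$,
$$
\dim(F_{ab}\cap F_{a'b})+\dim(F_{ab}\cap F_{ab'})\geq\dim F_{ab}.
$$
\end{lemat}

\begin{proof}
Put
$$
X=\sum_{e\notin\{b,b'\}}F_{a'e},\qquad Z=\sum_{c\notin\{a,a'\}}F_{cb'}.
$$
A neighbour $(c,e)$ of $(a',b)$ with $c\neq a'$ is also a neighbour of $(a,b)$. The other neighbours of $(a',b)$ are the pairs $(a',e)$ with $e\notin\{b,b'\}$. By Lemma \ref{char}, a vector $h\in F_{ab}$ therefore lies in $F_{a'b}$ if and only if $h\perp X$. In other words, $F_{ab}\cap F_{a'b}$ is the orthogonal complement of $P_{ab}X$ in $F_{ab}$. Symmetrically, $F_{ab}\cap F_{ab'}$ is the orthogonal complement of $P_{ab}Z$ in $F_{ab}$. It is enough to show that $P_{ab}X\perp P_{ab}Z$, for then $\dim P_{ab}X+\dim P_{ab}Z\leq\dim F_{ab}$.

Let $x\in F_{a'e_0}$ and $z\in F_{c_0b'}$, where $e_0\notin\{b,b'\}$ and $c_0\notin\{a,a'\}$. The pairs $(a',e_0)$ and $(c_0,b')$ are neighbours, so $\langle x,z\rangle=0$. Apply (\ref{pars}) with $p=\varphi_i(c_0)$ and $q=\varphi_j(b)$, and suppose that the term indexed by $(c,e)$ is non-zero. Then $c\neq c_0'$ and $e\neq b'$.

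Since $P_{ce}z\neq 0$, the pair $(c,e)$ is not a neighbour of $(c_0,b')$, and this forces $e=b$. Since $P_{cb}x\neq0$, the pair $(c,b)$ is not a neighbour of $(a',e_0)$, and this forces $c=a$. So (\ref{pars}) becomes
$$
0=|\langle\varphi_i(c_0),\varphi_i(a)\rangle|^2\,\langle P_{ab}x,P_{ab}z\rangle .
$$
The first factor is not zero, because $c_0\neq a'$. Hence $P_{ab}x\perp P_{ab}z$.
\end{proof}

For the ordered pair of positions $(i,j)$ define
$$
n_{ij}=\sum_{a,b\in S}\dim(F_{ab}\cap F_{a'b}).
$$
Exchanging the roles of $i$ and $j$ gives $n_{ji}=\sum_{a,b}\dim(F_{ab}\cap F_{ab'})$. Summing Lemma \ref{key} over $a$ and $b$, we obtain

\begin{wn}\label{tour}
For all distinct $i,j\in[d]$ we have $n_{ij}+n_{ji}\geq 2^d$. Consequently, there is $i\in[d]$ such that $\sum_{j\neq i}n_{ij}\geq(d-1)2^{d-1}$. \hfill$\square$
\end{wn}

\section{Initial vectors and fractional matchings}

\subsection{Initial vectors}

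Let $N$ be the number of variables, and order $\zet^N$ lexicographically. For a non-zero polynomial $f$ in the variables, let $\deg f\in\zet^N$ be the exponent of its largest monomial, and let $\lc f\in\ku$ be the coefficient of that monomial. Extend these notions to $\KK$ by
$$
\deg(f/g)=\deg f-\deg g,\qquad \lc(f/g)=\lc f/\lc g,\qquad \deg 0=-\infty .
$$
If a sum of non-zero elements of $\KK$ vanishes, then the leading coefficients of the summands of largest degree add up to zero.

We have $\lc y^v=\sigma(v)$. The vector $\gamma(v)=\deg y^v\in\{0,1\}^N$ records the pairs $\{v_k,v_k'\}$, $k\in[d]$. Hence $v$ and $w$ are parallel if and only if $\gamma(v)\equiv\gamma(w)\pmod 2$, and in that case $\gamma(v)=\gamma(w)$.

For a non-zero $z\in H$ put
$$
\wt_v(z)=2\deg z_v+\gamma(v),\qquad \wt(z)=\max_{v\in U}\wt_v(z).
$$
The {\it initial vector} $\ini(z)\in\er^U$ has the coordinate $\lc z_v$ at every $v$ with $\wt_v(z)=\wt(z)$, and zeros elsewhere. For all $v$ in its support $\gamma(v)\equiv\wt(z)\pmod 2$, so {\it the support of $\ini(z)$ lies in one class of $U$}. For a subspace $M\subseteq H$, let $\ini(M)\subseteq\er^U$ be the real span of the initial vectors of the non-zero elements of $M$.

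\begin{lemat}\label{init}
Let $M$ be a subspace of $H$.

$(i)$ $\dim_{\er}\ini(M)\geq\dim M$.

$(ii)$ If $\beta$ vanishes on $M\times M$, then $\sum_{v\in U}\sigma(v)f(v)g(v)=0$ for all $f,g\in\ini(M)$.
\end{lemat}

\begin{proof}
$(i)$ Let $r=\dim M>0$, and write the coordinates of a basis of $M$ as the rows of an $r\times U$ matrix. For an $r$-element set $B\subseteq U$ let $\Delta_B$ be the corresponding minor. Choose $B$ for which $2\deg\Delta_B+\sum_{v\in B}\gamma(v)$ is largest. A change of basis multiplies all the minors by one factor. So we may assume that the rows are vectors $z^u$, $u\in B$, with $z^u_u=1$ and $z^u_v=0$ for $v\in B\setminus\{u\}$.

For $v\notin B$ we have $z^u_v=\pm\Delta_{(B\setminus\{u\})\cup\{v\}}$, and the choice of $B$ gives $2\deg z^u_v+\gamma(v)\leq\gamma(u)$. Thus $\ini(z^u)$ equals $1$ at $u$ and $0$ on $B\setminus\{u\}$. These $r$ initial vectors are linearly independent.

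$(ii)$ We may assume that $f=\ini(z)$ and $g=\ini(\tilde z)$, where $z,\tilde z\in M$, and that the supports of $f$ and $g$ intersect. For every $v\in U$,
$$
2\deg(y^vz_v\tilde z_v)=\wt_v(z)+\wt_v(\tilde z)\leq\wt(z)+\wt(\tilde z),
$$
with equality exactly on the intersection of the supports. There the leading coefficient of $y^vz_v\tilde z_v$ is $\sigma(v)f(v)g(v)$. Since $\sum_vy^vz_v\tilde z_v=0$ by (\ref{diag}), the claim follows.
\end{proof}

\subsection{Fractional matchings}

A {\it fractional matching} of $U$ is a doubly stochastic matrix $\pi=(\pi(v,w))$, $v\in U^+$, $w\in U^-$, such that $\pi(v,w)=0$ unless $v$ and $w$ are parallel. Its {\it agreement} in position $j$ is
$$
\alpha_j(\pi)=\sum_{v_j=w_j}\pi(v,w).
$$

\begin{lemat}\label{frac}
For every $i\in[d]$ there is a fractional matching $\pi$ of $U$ such that

$(i)$ $\alpha_j(\pi)\geq n_{ij}/2$ for every $j\neq i$;

$(ii)$ $\alpha_i(\pi)\geq 1$, unless every word of $U$ belongs to a twin pair in $U$ whose words differ in position $i$.
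\end{lemat}

\begin{proof}
Let $\Lambda=\ini(L_i)$. By Lemma \ref{init}, $\dim_{\er}\Lambda\geq 2^{d-1}$, and for every $f\in\Lambda$ the restrictions of $f$ to $U^+$ and to $U^-$ have the same Euclidean norm. Both restriction maps are therefore injective on $\Lambda$. They are bijective, because $|U^\pm|=2^{d-1}$. So $\Lambda$ is the graph of a linear isometry $O\colon\er^{U^+}\to\er^{U^-}$, and the matrix
$$
\pi(v,w)=O_{wv}^2
$$
is doubly stochastic.

The space $\Lambda$ is spanned by vectors supported in single classes. Hence it is the direct sum of its subspaces supported in the classes of $U$, and $O_{wv}=0$ unless $v$ and $w$ are parallel. Thus $\pi$ is a fractional matching.

Suppose that $Y\subseteq U$ and that $\Lambda$ has an $r$-dimensional subspace of vectors supported in $Y$. The submatrix of $O$ with columns in $Y\cap U^+$ and rows in $Y\cap U^-$ then maps some $r$ orthonormal vectors to unit vectors. So the sum of the squares of its entries is at least $r$:
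\begin{equation}\label{frob}
\sum_{v\in Y\cap U^+,\ w\in Y\cap U^-}\pi(v,w)\geq r .
\end{equation}

To prove $(i)$, fix $j\neq i$, use the notation of Section 3, and put for $b\in S$
$$
M_b=\bigoplus_{a\text{ unmarked}}(1,0)\otimes\varphi_j(b)\otimes(F_{ab}\cap F_{a'b})\subseteq L_i .
$$
The sum is direct, since $F_{ab}\perp F_{cb}$ for $c\notin\{a,a'\}$. Therefore $\sum_b\dim M_b=n_{ij}/2$. As $(1,0)=\frac12(\varphi_i(a)+\varphi_i(a'))$, the space $M_b$ lies in the span of the vectors $\hat v$, $v\in U^{j,b}$. So $\ini(M_b)$ is a subspace of $\Lambda$ supported in $U^{j,b}$, and by Lemma \ref{init}$(i)$ its dimension is at least $\dim M_b$. Summing (\ref{frob}) over the sets $Y=U^{j,b}$, $b\in S$, we get $(i)$.

To prove $(ii)$, let $u$ be obtained from $v\in U$ by complementing the $i$th letter, and suppose that $u\notin U$. The vector $z=\hat v+\hat u$ belongs to $L_i$. By (\ref{beta}), the coefficient of $\hat w$, $w\in U$, in $\hat u$ is
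$$
\frac{\beta(\hat u,\hat w)}{\beta(\hat w,\hat w)}=\prod_{k=1}^d\frac{y_{k,u_k}+y_{k,w_k}}{2y_{k,w_k}} .
$$
It vanishes for $w=v$, so $z_v=1$ and $\wt_v(z)=\gamma(v)=\gamma(u)$.

Since $\hat u\neq0$, there are words $w\in U\setminus\{v\}$ with $z_w\neq0$. Every such $w$ is dichotomous with $v$ but not with $u$, and hence $w_i=u_i$. Moreover,
$$
\wt_w(z)-\wt_v(z)=\sum_{k=1}^d\bigl(2\deg(y_{k,u_k}+y_{k,w_k})-\deg y_{k,u_k}-\deg y_{k,w_k}\bigr).
$$
The $k$th summand is zero if $w_k=u_k$. Otherwise $w_k\notin\{u_k,u_k'\}$, two different variables occur, and the summand is positive. As $w\neq u$, we get $\wt_w(z)>\wt_v(z)$. Thus $\ini(z)$ is a non-zero vector of $\Lambda$ supported in $U^{i,u_i}$, and (\ref{frob}) gives $\alpha_i(\pi)\geq1$.
\end{proof}

\section{Codes without close parallel pairs}

An {\it $(n,\delta)$-code} is a $2$-extremal partition code, with words of length $n$, all of whose parallel pairs have distance at least $\delta$. For example, $\{a,a'\}$ is a $(1,1)$-code.

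If $U$ is an $(n,\delta)$-code and $\tilde U$ is a copy of $U$ written in a disjoint alphabet, then $\{ua\colon u\in U\}\cup\{ua'\colon u\in\tilde U\}$ is an $(n+1,\delta)$-code. So the length of a code can always be increased.

In the next two subsections the alphabet is $\FF_2^2$, where $\FF_2$ is the field with two elements, and the complementation is $(\xi,\eta)'=(\xi,\eta+1)$. The letters $(\xi,1)$ are marked. Note that $(\xi,\eta)$ and $(\tilde\xi,\tilde\eta)$ are complementary if and only if $(1+\xi+\tilde\xi)(\eta+\tilde\eta)=1$.

\subsection{A cyclic code}\label{sscyc}

\begin{lemat}\label{cyc}
For every odd $k\geq3$ there is a $2$-extremal partition code $C_k$, with words of length $k$, in which the two words of each parallel pair contain exactly $k$ marked letters altogether. The average distance of its parallel pairs is $k/2$.
\end{lemat}

\begin{proof}
Indices are taken modulo $k$. Let $X$ be the set of those $x\in\FF_2^k$ for which $\sum_ix_ix_{i+1}=0$. Adding the all-ones vector $\mathbf 1$ to $x$ changes this sum by $k$, which is odd. So $X$ contains exactly one of $x$ and $x+\mathbf 1$. For $x\in X$ define two words $f(x)$ and $g(x)$ by
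$$
f(x)_i=(x_i,x_{i-1}),\qquad g(x)_i=(x_i,x_{i+1}+1),
$$
and let $C_k$ consist of all these words.

If $x,\tilde x\in X$ are distinct, then $z=x+\tilde x$ is not constant. Hence there is $i$ with $z_i=0$ and $z_{i-1}=1$, and the words $f(x)$, $f(\tilde x)$ are dichotomous. There is also $i$ with $z_i=0$ and $z_{i+1}=1$, so $g(x)$, $g(\tilde x)$ are dichotomous. For arbitrary $x,\tilde x\in X$ we have, in $\FF_2$,
$$
\sum_i(1+x_i+\tilde x_i)(x_{i-1}+\tilde x_{i+1}+1)=k+\sum_ix_ix_{i-1}+\sum_i\tilde x_i\tilde x_{i+1}=1,
$$
so $f(x)$ and $g(\tilde x)$ are dichotomous. Thus $C_k$ is a partition code, and its classes are the pairs $\{f(x),g(x)\}$.

If $x$ has $r$ ones, then $f(x)$ has $r$ marked letters and $g(x)$ has $k-r$. Finally, $f(x)_i\neq g(x)_i$ if and only if $x_{i-1}=x_{i+1}$. This condition holds for half of $\FF_2^k$ and is invariant under adding $\mathbf 1$, so it holds for half of $X$.
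\end{proof}

\subsection{Block systems}\label{ssblock}

A {\it block system} of length $m$ is a triple $(Q,V,W)$ of codes, with words of length $m$, such that $Q\cap V=Q\cap W=\emptyset$, both $Q\cup V$ and $Q\cup W$ are partition codes, and every class of $Q\cup V\cup W$ is of one of two kinds:

\smallskip
(A) it contains exactly one word $q\in Q$, exactly one word $v\in V$ and exactly one word $w\in W$, where $v=w$ is allowed;

(B) it consists of two words, both in $V\setminus W$ or both in $W\setminus V$.

\smallskip
The positions $1$ and $m$ are called the {\it ends}, and the other positions are {\it inner}.

\begin{lemat}\label{block}
For every even $m\geq4$ there is a block system $(Q,V,W)$ of length $m$ with the following properties.

$(i)$ In a class of kind {\rm (A)}, the word $v$ differs from $q$ only at one end, and $w$ differs from $q$ only at the other end.

$(ii)$ The two words of a class of kind {\rm (B)} differ in all inner positions and at exactly one end.

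$(iii)$ The code $Q\cup V$ is $2$-extremal, and the average distance of its parallel pairs is $m/2$.
\end{lemat}

\begin{proof}
For $x=(x_0,\ldots,x_{m+1})\in\FF_2^{m+2}$ and $t\in\FF_2$ let $[x,t]$ be the word whose $i$th letter is
$$
(x_i,\;x_{i-1}+x_{i+1}+t),\qquad i\in[m].
$$
The word determines $x$ and $t$. Put $p(x)=x_1+\cdots+x_m$ and $\omega(\xi,\eta)=\xi+\eta+\xi\eta$. We define
\begin{align*}
E_0&=\{[x,0]\colon (x_0,x_1)=(0,0),\ p(x)=\omega(x_m,x_{m+1})\},\\
E_1&=\{[x,1]\colon (x_m,x_{m+1})=(0,0),\ p(x)=1+\omega(x_0,x_1)\},\\
G_0&=\{[x,0]\colon (x_m,x_{m+1})=(1,0),\ p(x)=\omega(x_0,x_1+1)\},\\
G_1&=\{[x,1]\colon (x_0,x_1)=(0,1),\ p(x)=1+\omega(x_m+1,x_{m+1})\}.
\end{align*}
Each of these sets has $2^{m-1}$ words. We show that $E=E_0\cup E_1$ and $G=G_0\cup G_1$ are partition codes.

Let $[x,t]$ and $[\tilde x,t]$ be distinct words from one of the four sets, and let $z=x+\tilde x$. The non-zero sequence $z$ begins or ends with two zeros. So there is $i\in[m]$ with $z_i=0$ and $z_{i-1}+z_{i+1}=1$, and the words are dichotomous.

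Now consider $[x,0]$ and $[\tilde x,1]$, and again let $z=x+\tilde x$. We have
$$
(1+z_i)(z_{i-1}+z_{i+1})=\omega(z_{i-1},z_i)+\omega(z_i,z_{i+1}),
$$
and $m$ is even. Hence the number of positions in which the two words have complementary letters is, modulo $2$,
$$
\sum_{i=1}^m(1+z_i)(z_{i-1}+z_{i+1}+1)=\omega(z_0,z_1)+\omega(z_m,z_{m+1})+p(x)+p(\tilde x).
$$
If the words come from $E_0$ and $E_1$, then $p(x)=\omega(z_m,z_{m+1})$ and $p(\tilde x)=1+\omega(z_0,z_1)$. If they come from $G_0$ and $G_1$, then $p(x)=\omega(z_0,z_1)$ and $p(\tilde x)=1+\omega(z_m,z_{m+1})$. In both cases the sum is $1$, so the words are dichotomous.

Put $Q=E\cap G$, $V=E\setminus G$ and $W=G\setminus E$. The class of $[x,t]$ is determined by $(x_1,\ldots,x_m)$. Which words of a given class belong to $Q$, $V$ and $W$ depends only on $(x_1,x_m,p(x))$. The table lists their triples $(x_0,x_{m+1},t)$, as read off from the four definitions. The two omitted values of $(x_1,x_m,p(x))$ give no words.
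$$
\begin{array}{|c|c|c|c|}
\hline
(x_1,x_m,p(x))&Q&V&W\\ \hline
011&000&010&100\\
100&001&101&011\\ \hline
000&&000,\ 101&\\
001&&010,\ 001&\\
110&&&000,\ 011\\
111&&&100,\ 001\\ \hline
\end{array}
$$
The first two rows describe classes of kind (A), and the last four describe classes of kind (B). Two parallel words differ in the inner positions if and only if their values of $t$ differ. They differ in position $1$ if and only if their values of $x_0+t$ differ, and in position $m$ if and only if their values of $x_{m+1}+t$ differ. The table now gives $(i)$ and $(ii)$.

Each row accounts for $2^{m-3}$ classes. So half of the classes of $Q\cup V$ are pairs at distance $1$, and the other half are pairs at distance $m-1$. This is $(iii)$.
\end{proof}

\subsection{Substitution}

\begin{lemat}\label{sub}
Let $U\subseteq S^d$ be a $2$-extremal partition code over a marked alphabet, let $j\in[d]$, and let $(Q,V,W)$ be a block system of length $m$. There is a $2$-extremal partition code $U^*$, in which position $j$ is replaced by a block of $m$ positions, such that every parallel pair of $U^*$ has one of the following forms.

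$(a)$ Outside the block it coincides with a parallel pair $u,\tilde u$ of $U$. Inside the block it is a copy of $q,q$ if neither of $u_j,\tilde u_j$ is marked, of $q,v$ or $q,w$ if exactly one is marked, and of $v,w$ if both are marked. Here $q,v,w$ are the words of a class of kind {\rm (A)}.

$(b)$ Its words agree outside the block, and inside the block they form a copy of a class of kind {\rm (B)}.
\end{lemat}

\begin{proof}
In every class of $U$ colour one word red and the other blue. For each pair $\{a,a'\}\subseteq S$ take a copy of $(Q,V,W)$, the copies being written in pairwise disjoint alphabets. In a word $u\in U$ replace the letter $u_j$, in all possible ways, by a word from the copy attached to $\{u_j,u_j'\}$. Take this word from $Q$ if $u_j$ is unmarked, from $V$ if $u_j$ is marked and $u$ is red, and from $W$ if $u_j$ is marked and $u$ is blue. Let $U^*$ be the set of all the resulting words.

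Two words obtained from the same $u$ are dichotomous inside the block. Let two words be obtained from distinct $u,\tilde u\in U$. If $u_k=\tilde u_k'$ for some $k\neq j$, they are dichotomous outside the block. Otherwise $u_j=\tilde u_j'$. Then, within one copy, one block comes from $Q$ and the other from $V$ or $W$, so the words are again dichotomous. By Subsection \ref{ssmark} and the equality $|V|=|W|$, we have $|U^*|=2^{d-1}(|Q|+|V|)=2^{d-1+m}$. Thus $U^*$ is a partition code.

A class of $U^*$ is specified by a class $\{u,\tilde u\}$ of $U$ together with a class of $Q\cup V\cup W$. If the latter is of kind (A), then each of $u,\tilde u$ contributes exactly one word. As $u$ and $\tilde u$ have different colours, we get $(a)$. If it is of kind (B), then only a word of one particular colour can contribute, and it contributes two words or none. This gives $(b)$.
\end{proof}

\begin{lemat}\label{step}
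If there is an $(n,\delta)$-code and $k\geq3$ is odd, then there is a $\bigl(k(2n+(k-1)\delta),\,k\delta\bigr)$-code.
\end{lemat}

\begin{proof}
Let $m=(k-1)\delta+2$, which is even and at least $4$. Start with the code $C_k$ of Lemma \ref{cyc}. Apply Lemma \ref{sub} to its $k$ positions one after another, each time with the block system of Lemma \ref{block}. We obtain a $2$-extremal code whose positions form $k$ blocks, with $2k$ ends in all. Consider a parallel pair of this code. There are two cases.

1. The pair descends from a parallel pair $u,\tilde u$ of $C_k$ through $(a)$ at every step. By Lemma \ref{block}$(i)$, the number of ends of the $j$th block at which its words differ equals the number of marked letters among $u_j,\tilde u_j$. By Lemma \ref{cyc}, they differ at exactly $k$ ends altogether.

2. The pair descends from one that arose through $(b)$ at some step. The later steps do not change the block inserted at that step. By Lemma \ref{block}$(ii)$, the words differ in the $m-2$ inner positions of this block and at one of its ends.

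Now let $Q$ contain one word from each class of the given $(n,\delta)$-code, and let $V$ consist of the remaining words. Then $(Q,V,V)$ is a block system all of whose classes are of kind (A). Apply Lemma \ref{sub} with this system, and with any marking, to each of the $2k$ ends in turn. Only form $(a)$ occurs, and a difference at an end turns into at least $\delta$ differences.

The final distances are at least $k\delta$ in case 1, and at least $m-2+\delta=k\delta$ in case 2. The words have length $k(m-2)+2kn=k(2n+(k-1)\delta)$.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{match}]
Choose $i$ as in Corollary \ref{tour}. If every word of $U$ belongs to a twin pair differing in position $i$, then these twin pairs split $U$, and their distance is $1<(d+1)/2$. Otherwise the fractional matching $\pi$ of Lemma \ref{frac} satisfies
$$
\sum_{j=1}^d\alpha_j(\pi)\geq1+\frac12\sum_{j\neq i}n_{ij}>(d-1)2^{d-2}.
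$$
Hence
$$
\sum_{v,w}\pi(v,w)\dist(v,w)=d\,2^{d-1}-\sum_{j=1}^d\alpha_j(\pi)<\frac{d+1}{2}\cdot2^{d-1}.
$$
By Birkhoff's theorem, a doubly stochastic matrix is a convex combination of permutation matrices. One of the permutation matrices occurring in such a combination for $\pi$ satisfies the same strict inequality. It pairs every $v\in U^+$ with a parallel word $w\in U^-$, and $\dist(v,w)$ is odd because the signs are opposite. This proves the first statement.

If $U$ is $2$-extremal, then it has only one fractional matching $\pi$, namely the one given by its classes. So Lemma \ref{frac}$(i)$ holds for this $\pi$ and for every $i$. By Corollary \ref{tour},
$$
\alpha_i(\pi)+\alpha_j(\pi)\geq\frac{n_{ji}+n_{ij}}{2}\geq2^{d-1}\qquad(i\neq j).
$$
Averaging over $i\neq j$ gives $\sum_j\alpha_j(\pi)\geq d\,2^{d-2}$, so the average distance is at most $d/2$. Equality holds for $\{ab,ab',a'c,a'c'\}$ if $d=2$, for the code of Lemma \ref{cyc} if $d$ is odd, and for the code of Lemma \ref{block}$(iii)$ if $d\geq4$ is even.
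\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{match}, every partition code contains a parallel pair whose distance is odd and less than $(d+1)/2$. Being an integer, this distance is at most $d/2$. It remains to apply Lemma \ref{geo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{geo}, the existence of a $(d,\delta)$-code implies $K_d\leq d-\delta$. For odd $k\geq 3$, Lemma \ref{step} applied to the $(1,1)$-code gives a $(k(k+1),k)$-code. The case $k=1$ is trivial, so the second statement follows by increasing the length.

For $j\geq0$ put
$$
\rho_j=(j+1)2^j,\qquad \delta_j=\prod_{l=1}^j(2^l+1),\qquad d_j=\rho_j\delta_j .
$$
Then $\rho_{j+1}=2\rho_j+2^{j+1}$. Suppose that there is a $(d_j,\delta_j)$-code, as there is for $j=0$. For odd $k$ with $3\leq k\leq2^{j+1}+1$, Lemma \ref{step} gives a code with distances at least $k\delta_j$ and length
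\begin{equation}\label{len}
k\delta_j(2\rho_j+k-1)\leq k\delta_j\rho_{j+1}.
\end{equation}
For $k=2^{j+1}+1$ this is a $(d_{j+1},\delta_{j+1})$-code. By induction, all these codes exist for every $j$.

Given $d\geq2$, choose $j$ with $d_j\leq d<d_{j+1}$. Let $k$ be the smallest odd positive integer such that $(k+2)\delta_j\rho_{j+1}>d$. Since $d<d_{j+1}$, we have $k<2^{j+1}+1$. If $k=1$, we use the $(d_j,\delta_j)$-code. If $k\geq3$, then $k\delta_j\rho_{j+1}\leq d$ by minimality, and we use the code in (\ref{len}). In both cases, after increasing the length, we obtain a $(d,k\delta_j)$-code. Therefore
$$
d-K_d\geq k\delta_j\geq\frac{(k+2)\delta_j}{3}>\frac{d}{3\rho_{j+1}} .
$$
If $j\geq1$, then $d\geq d_j\geq2^{j+1}\cdot2^{j(j+1)/2}\geq2^{(j+1)^2/2}$, and so $j+1\leq\lambda$. This also holds for $j=0$, because $d\geq2$. Hence $\rho_{j+1}=(j+2)2^{j+1}\leq(\lambda+1)2^\lambda$, which completes the proof.
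\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
For $d\in\{8,9\}$ the largest odd integer which is at most $d/2$ is $3$, so $K_d\geq d-3$ by Theorem \ref{main}. By \cite{M} there are cube tilings of $\er^8$ and $\er^9$ without twin pairs, so $K_d\leq d-2$.
\end{proof}

For $2\leq d\leq5$ the only odd positive integer which is at most $d/2$ is $1$. Thus Theorem \ref{main} contains the following part of Perron's theorem \cite{P}, here obtained with no analysis of cases.

\begin{wn}
For $2\leq d\leq5$, every cube tiling of $\er^d$ contains a twin pair. \hfill$\square$
\end{wn}

\end{document}
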